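\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\title{Equivariant K-theory for proper actions\\ through finite-dimensional cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\defterm{\textbf}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\KK{\mathbb{K}F}
\def\rK{\widetilde{KF}}
\def\calV{\mathcal{V}}
\def\calE{\mathcal{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Func}{\operatorname{Func}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
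\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of de Seguins Pazzis: for every Lie group $G$, Segal's equivariant
K-theory has a multiplicative, periodic and representable extension to all proper $G$-CW-complexes,
which is the theory of L\"uck and Oliver when $G$ is discrete. Our classes are represented by families of
finite-dimensional graded vector spaces with an odd self-adjoint operator whose eigenvalues may escape to infinity,
a variant of Furuta's vectorial bundles. The construction needs neither infinite loop space theory nor functional analysis.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $G$ be a Lie group, let $F=\R$ or $\C$, and set $d:=8$ or $d:=2$ accordingly.
Write $\KK_G(X)$ for the Grothendieck group of $G$-vector bundles over a $G$-space $X$, with ground field $F$.
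On finite proper $G$-CW-complexes, this functor is part of a cohomology theory if $G$ is compact \cite{SegalK}
or discrete \cite{LO1}. For other groups there may be too few vector bundles, and excision breaks down \cite{Phillips,LO1}.
De Seguins Pazzis showed that there is always a satisfactory replacement. The following statement gathers the
requirements of \cite[\S 1.2]{dSP} and the comparison results of \cite[\S 5]{dSP}.

\begin{theo}\label{main}
To every Lie group $G$ one can attach a good $\Z$-graded equivariant cohomology theory $KF_G^*(-)$
on proper $G$-CW-pairs, with the following properties.
\begin{enumerate}[(i)]
\item There are unital, associative and graded-commutative products
$$KF_G^m(X,A)\otimes KF_{G'}^n(X',A')\longrightarrow KF_{G\times G'}^{m+n}(X\times X',\,X\times A'\cup A\times X'),$$
natural in the spaces and in the groups.
\item Multiplication by the Bott class is an isomorphism $KF_G^n(X,A)\rightarrow KF_G^{n-d}(X,A)$.
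\item There is a natural transformation $\gamma:\KK_G^{-n}(-)\rightarrow KF_G^{-n}(-)$, for $n\geq 0$, compatible with products and
Bott homomorphisms. It is bijective on $(G/H)\times Y$ whenever $H$ is compact and $Y$ is a finite CW-complex with trivial action.
\item Each functor $KF_G^n(-)$ has a classifying $G$-space.
\item If $\KK_G^*(-)$ is a good cohomology theory on finite proper $G$-CW-pairs, for instance if $G$ is compact or discrete,
then $\gamma$ is bijective on all these pairs.
\item If $G$ is discrete, then $KF_G^*(-)$ is isomorphic to the theory of L\"uck and Oliver \cite{LO2} on all proper $G$-CW-pairs,
compatibly with $\gamma$, products and Bott homomorphisms.
\end{enumerate}
\end{theo}

We know of three earlier routes to such a theory. The one in \cite{dSP} generalizes \cite{LO2}. It builds a classifying space for
$G$-vector bundles, refines it to an equivariant $\Gamma$-space, applies the group completion theorem to its fixed point sets,
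and obtains products from pairings of deloopings. The analytic route of Phillips \cite{Phillips} and of Emerson and Meyer \cite{EM}
applies to second-countable locally compact spaces, and rests on Hilbert modules, the equivariant stabilization theorem and
operator K-theory. Finally, in proper equivariant stable homotopy theory \cite{DHLPS}, one can use the global K-theory spectrum
of Joachim and Schwede \cite{Joachim,Schwede}, which is itself built from graded $C^*$-algebras.

Here we define $KF_G(X)$ directly, as the set of homotopy classes of certain finite-dimensional cocycles.
Cocycles can be pulled back, added, tensored and glued, and a Hilbert bundle is a cocycle.
Hence exact sequences, products, change of groups and $\gamma$ come with the definition.
What remains is a single computation (Proposition \ref{coefficients}), which is linear algebra and involves only a compact group.
The only results on K-theory that the construction takes for granted are the three classical facts of Section \ref{classical}.
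Nothing is used from \cite{dSP}, and $\Gamma$-spaces occur only in the proof of (vi), whose statement refers to one.

The closest earlier work is that of Furuta \cite{Furuta}, as presented and developed by Gomi \cite[\S\S 3--4]{Gomi}.
Our cocycles are an equivariant and more rigid form of their \emph{vectorial bundles}.
Furuta proved that these compute the ordinary K-theory of compact spaces, and Gomi used them as a model for twisted K-theory.
Our constructions of inverses and of exact sequences follow theirs.
Letting eigenvalues escape to infinity is an idea of Segal \cite{SegalHom}; see also \cite{HST}.
The index in Section \ref{coeffsec} is the index bundle of Atiyah \cite[Appendix]{AtiyahK} and J\"anich \cite{Janich}
(see \cite{SegalFred} for compact groups). The Bott cocycle is that of \cite{ABS}, and the classifying space is
obtained by Brown's method \cite{Brown}. Our contribution is to show that these ideas yield all of Theorem \ref{main},
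for arbitrary Lie groups and arbitrary proper complexes.

\subsection{Structure of the paper}

Section \ref{cocycles} introduces cocycles and the group $KF_G(X)$.
Statements (i) to (iv) are proved in Section \ref{theory}, and statements (v) and (vi) in Section \ref{connection}.

\subsection{The main framework}

\subsubsection{Spaces and bundles}\label{bundles}

Lie groups need not be second-countable, and $G$-CW-complexes may be infinite.
A $G$-CW-complex is \defterm{proper} if its isotropy groups are compact; for a pointed complex, the base point is exempted from this condition.
We set $I:=[0,1]$ and $X/\emptyset:=X_+:=X\sqcup *$.
Products of complexes carry the compactly generated topology.
As this is finer than the product topology, anything defined over the ordinary product can be pulled back to it.

Vector bundles have finite, locally constant rank. A \defterm{$G$-Hilbert bundle} is a $G$-vector bundle
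with an invariant continuous inner product. Let $H$ be a compact subgroup of $G$, and $Y$ an $H$-space.
Since $G\rightarrow G/H$ has local sections, restriction to $Y$ is an equivalence from $G$-vector bundles over $G\times_H Y$
to $H$-vector bundles over $Y$, with inverse $G\times_H-$. The same holds for Hilbert bundles.

\subsubsection{Three classical facts}\label{classical}

Let $\A$ be $\C$ if $F=\C$, and the octonions if $F=\R$, so that $S^d=\A\cup\{\infty\}$.
The \defterm{Hopf bundle} $L$ over $S^d$ has fibre $\A$, and its clutching function sends $z\in S^{d-1}$ to left multiplication by $z$.
Let $H$ be a compact Lie group, and $Y$ a compact Hausdorff $H$-space.
\begin{enumerate}[(K1)]
\item The restrictions of an $H$-vector bundle over $Y\times I$ to the two ends are isomorphic.
\item Every $H$-vector bundle over $Y$ is a direct summand of $Y\times V$, for some finite-dimensional representation $V$.
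\item If $Y$ is a sphere with trivial action, then multiplication by the Bott class $[L]-[\A]$ is an isomorphism of reduced groups
$\widetilde{\KK}_H(Y)\rightarrow \widetilde{\KK}_H(S^d\wedge Y)$.
\end{enumerate}
The first two are Propositions 1.3 and 2.4 of \cite{SegalK}, whose proofs work over both fields.
The third is Bott periodicity \cite{SegalK,AtiyahBott}.

\subsubsection{Cohomology theories}

A \defterm{good equivariant cohomology theory} is a sequence of contravariant functors $t^n$, $n\in\Z$, from $G$-CW-pairs to abelian groups,
which are homotopy invariant, satisfy excision, turn disjoint unions into products, and come with natural long exact sequences.
A \defterm{negative theory} is the same in degrees $n\leq 0$, with sequences ending at $t^0(A)$,
subject to one more axiom (which is automatic in the $\Z$-graded case):
\begin{itemize}
\item[(MV)] If $X$ is the double mapping cylinder of $B\leftarrow S\rightarrow C$, then two classes in $t^0(B)$ and $t^0(C)$
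with the same image in $t^0(S)$ are the restrictions of a single class in $t^0(X)$.
\end{itemize}
We recall the usual comparison argument.

\begin{lemme}\label{comparison}
Let $\phi$ be a morphism between negative theories on proper (resp.\ finite proper) $G$-CW-pairs.
If $\phi$ is bijective in all degrees on $G/H$ for every compact subgroup $H$, then $\phi$ is an isomorphism.
\end{lemme}

\begin{proof}
For a double mapping cylinder and $n\leq 0$, the axioms give the exact sequence
$$t^{n-1}(B\sqcup C)\rightarrow t^{n-1}(S)\rightarrow t^n(X)\rightarrow t^n(B\sqcup C)\rightarrow t^n(S).$$
By the five lemma, the class of complexes on which $\phi$ is bijective in all degrees is closed under double mapping cylinders.
It is also closed under disjoint unions and homotopy equivalence.
By induction it contains each $(G/H)\times S^k$, and then each finite-dimensional complex.
An arbitrary complex is equivalent to the telescope of its skeleta $X_k$, which is the double mapping cylinder of
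$\coprod X_{2k}\leftarrow\coprod X_k\rightarrow\coprod X_{2k+1}$.
The case of pairs follows from the five lemma.
\end{proof}

\section{Finite-dimensional cocycles}\label{cocycles}

In this section, $X$ is an arbitrary $G$-space. We define cocycles in Section \ref{defsec}, give the basic constructions
in Section \ref{opsec}, and pass to homotopy classes in Section \ref{groupsec}.

\subsection{Definition}\label{defsec}

A \defterm{family} $(E,D)$ over $X$ consists of:
\begin{itemize}
\item for each $x\in X$, a finite-dimensional inner product space with an orthogonal grading $E_x=E_x^+\oplus E_x^-$,
and a self-adjoint operator $D_x$ on $E_x$ which is odd, i.e.\ maps $E_x^{\pm}$ to $E_x^{\mp}$;
\item an action of $G$ on the set $\coprod_x E_x$ by linear isometries $E_x\rightarrow E_{gx}$ which respect the grading and $D$.
\end{itemize}
No topology is involved so far. A \defterm{bundle structure} on a family is a topology which makes it a $G$-Hilbert bundle
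on which the grading and $D$ are continuous. For $\lambda>0$, set
$$U_\lambda:=\{x\in X:\ \lambda \text{ is not an eigenvalue of } D_x^2\}
\quad\text{and}\quad E_x^\lambda:=\bigoplus_{\alpha<\lambda}\Ker(D_x^2-\alpha).$$
A given point lies in $U_\lambda$ for all but finitely many $\lambda$.

\begin{Def}
A \defterm{$G$-cocycle} over $X$ is a family for which every $U_\lambda$ is open, together with a bundle structure on
$E^\lambda$ over $U_\lambda$ for every $\lambda>0$, such that $E^\lambda$ is a subbundle of $E^\mu$ over $U_\lambda\cap U_\mu$
whenever $\lambda<\mu$. An isomorphism of cocycles is an isomorphism of families which is continuous on each $E^\lambda$.
\end{Def}

Thus $\dim E_x$ may jump, but only through eigenvalues that leave every bounded interval.
The next lemma will be our way of recognizing cocycles. A \defterm{chart of level $\lambda$} of a family is a subfamily $W$,
defined over an invariant open set $O$ and equipped with a bundle structure, such that all the eigenvalues of $D_x^2$
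on $W_x^\bot$ exceed $\lambda$ for every $x\in O$. An \defterm{atlas} is a set of charts such that every point lies in charts
of arbitrarily high level, and such that, of any two charts, one is a subbundle of the other over their common domain.

\begin{lemme}\label{atlas}
An atlas turns a family into a cocycle.
\end{lemme}

\begin{proof}
Let $(O,W)$ be a chart of level $\lambda$. Then $U_\lambda\cap O$ is the set where the endomorphism $D^2-\lambda$ of $W$ is invertible,
so it is open. Over it, the spectral projection of $W$ onto $E^\lambda$ is continuous, so $E^\lambda$ is a subbundle of $W$.
These open sets cover $U_\lambda$, and the topologies agree on overlaps because the charts are nested.
The condition on $E^\lambda\subset E^\mu$ can be read in charts of level $\mu$.
\end{proof}

\subsection{Basic constructions}\label{opsec}

Since the following three operations exist for vector bundles, they exist for cocycles.
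\begin{itemize}
\item \emph{Direct sum.}
\item \emph{Pull-back} along a map $X'\rightarrow X$ that is equivariant with respect to a continuous homomorphism $G'\rightarrow G$.
\item \emph{Gluing} of cocycles defined over two invariant open sets, along an isomorphism over their intersection.
\end{itemize}
The \emph{tensor product} of a $G$-cocycle $(E,D)$ over $X$ and a $G'$-cocycle $(E',D')$ over $X'$ is the family
$$(E_x\otimes E'_{x'},\ D_x\otimes 1+\tau\otimes D'_{x'})$$
over the $(G\times G')$-space $X\times X'$, where $\tau=\pm1$ on $E_x^\pm$.
Its operator has square $D^2\otimes 1+1\otimes D'^2$. Hence $E^\lambda\otimes E'^\lambda$ is a chart of level $\lambda$
over $U_\lambda\times U'_\lambda$, and these charts form an atlas.
The usual isomorphisms of graded vector spaces, including $e\otimes e'\mapsto(-1)^{|e||e'|}e'\otimes e$,
show that this product is unital, associative, commutative and distributive up to isomorphism.

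Here are the two fundamental examples. A graded $G$-Hilbert bundle is a cocycle with $D=0$; an ungraded one is regarded as even.
The \defterm{Bott cocycle} $b$ over $S^d$, for the trivial group, has fibre $0$ at $\infty$, and at $z\in\A$ it has fibre and operator
$$E_z^+\oplus E_z^-=\A\oplus\A,\qquad D_z(u,v)=(\bar z v,\,zu).$$
Here $D_z^2=|z|^2$, so $E^\lambda$ is a trivial bundle inside the sphere $|z|^2=\lambda$ and is zero outside it.

\subsection{The group $KF_G(X)$}\label{groupsec}

Two cocycles over $X$ are \defterm{homotopic} if they are isomorphic to the two ends of a cocycle over $X\times I$.
After reparametrizing $I$, a homotopy is constant near both ends. Homotopies can then be glued, so this is an equivalence relation.

\begin{Def}
We let $KF_G(X)$ be the set of homotopy classes of $G$-cocycles over $X$, with the addition given by direct sum.
\end{Def}

By construction, $KF_G(-)$ is a homotopy invariant functor which turns disjoint unions into products, and tensor products give natural biadditive maps
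\begin{equation}\label{product0}
KF_G(X)\times KF_{G'}(X')\longrightarrow KF_{G\times G'}(X\times X').
\end{equation}

\begin{lemme}\label{kernel}
Let $(E,D)$ be a cocycle such that $\dim\Ker D_x$ is locally constant.
Then $\Ker D$ is a graded $G$-Hilbert bundle, and $(E,D)$ is homotopic to it.
\end{lemme}

\begin{proof}
Having locally constant rank, $\Ker D$ is a subbundle of each $E^\lambda$.
Consider the family over $X\times I$ which is $(E_x,D_x/t)$ at $(x,t)$ for $t>0$, and $(\Ker D_x,0)$ at $(x,0)$.
The sets $O_\epsilon:=\{x\in U_\epsilon: E_x^\epsilon=\Ker D_x\}$ are open and cover $X$.
The charts $E^\lambda$ over $U_\lambda\times(0,1]$ have level $\lambda$, and the charts $\Ker D$ over $O_\epsilon\times[0,\delta)$
have level $\epsilon/\delta^2$. Together they form an atlas.
\end{proof}

\begin{prop}\label{group}
The monoid $KF_G(X)$ is an abelian group, and $KF_G(-)$ satisfies {\rm (MV)}.
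\end{prop}

\begin{proof}
Given a cocycle $(E,D)$, let $\Pi E$ be $E$ with the opposite grading. Over $X\times I$, equip $E\oplus\Pi E$ with the operator
$\left(\begin{smallmatrix}D&t\\ t&-D\end{smallmatrix}\right)$, whose square is $D^2+t^2$.
The bundles $E^\lambda\oplus\Pi E^\lambda$ form an atlas. At $t=1$ the kernel is zero,
so Lemma \ref{kernel} shows that $[E,D]+[\Pi E,-D]=0$.

Now consider $B\overset{f}{\leftarrow}S\overset{g}{\rightarrow}C$, cocycles $\xi$ over $B$ and $\eta$ over $C$, and a homotopy $\zeta$
from $f^*\xi$ to $g^*\eta$ which is constant on $[0,\frac13]$ and on $[\frac23,1]$.
Pull $\xi$ and $\eta$ back to the open subsets $B\cup S\times[0,\frac13)$ and $S\times(\frac23,1]\cup C$ of the double mapping cylinder,
and glue them to the restriction of $\zeta$ to $S\times(0,1)$. The result restricts to $\xi$ and $\eta$.
\end{proof}

\section{Equivariant K-theory}\label{theory}

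We first turn $KF_G(-)$ into a negative theory and define $\gamma$. The coefficients are computed in Section \ref{coeffsec}.
Products, periodicity and representability then follow by standard arguments.

\subsection{Negative degrees}

For a pointed $G$-space $Z$, set $\rK_G(Z):=\Ker\bigl[KF_G(Z)\rightarrow KF_G(*)\bigr]$; thus $\rK_G(X_+)=KF_G(X)$.
For a $G$-CW-pair $(X,A)$, proper or not, and $n\geq0$, set
$$KF_G^{-n}(X,A):=\rK_G\bigl(S^n\wedge(X/A)\bigr).$$

\begin{prop}\label{negative}
These functors form a negative theory. If $A$ is an equivariant retract of $X$, then
\begin{equation}\label{retract}
\rK_G(X/A)\cong\Ker\bigl[KF_G(X)\rightarrow KF_G(A)\bigr].
\end{equation}
\end{prop}

\begin{proof}
Homotopy invariance and excision are clear, and (MV) has been proved.
As $X/A$ is equivalent to the double mapping cylinder of $X\leftarrow A\rightarrow *$, axiom (MV) shows that
$\rK_G(X/A)\rightarrow KF_G(X)\rightarrow KF_G(A)$ is exact. So $\rK_G$ is exact on cofibre sequences, and the Puppe sequence
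$A_+\rightarrow X_+\rightarrow X/A\rightarrow S^1\wedge A_+\rightarrow\cdots$ gives the long exact sequence.
A retraction splits it, whence \eqref{retract}. Applying \eqref{retract} to a disjoint union of pointed complexes $Z_i$ and the set of
their base points, we get $\rK_G(\bigvee Z_i)\cong\prod\rK_G(Z_i)$, which is the remaining axiom.
\end{proof}

As usual, the last isomorphism implies that $f\mapsto f^*u$ is additive on pointed homotopy classes of maps out of a suspension.

\subsection{The natural transformation $\gamma$}

A $G$-vector bundle over a proper $G$-CW-complex has an invariant inner product.
Indeed, we can work cell by cell. By Section \ref{bundles}, it is enough to extend an $H$-invariant inner product
from $S^{n-1}$ to $D^n$, with $H$ compact, and for this we take any extension and average it.
Averaging also provides invariant inner products over $G\times_HY$, for $Y$ a compact Hausdorff $H$-space.

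Two invariant inner products are joined by a segment, so they define homotopic cocycles.
For all these spaces we therefore have a homomorphism
$$\gamma:\KK_G(X)\longrightarrow KF_G(X),$$
which is natural in $(G,X)$ and respects tensor products. The other groups of vector bundles are defined as in \cite{LO1}:
\begin{align*}
\KK_G^{-n}(X)&:=\Ker\bigl[\KK_G(S^n\times X)\rightarrow\KK_G(X)\bigr],\\
\KK_G^{-n}(X,A)&:=\Ker\bigl[\KK_G^{-n}(X\cup_AX)\rightarrow\KK_G^{-n}(X)\bigr].
\end{align*}
By \eqref{retract}, the same formulas hold for $KF_G^{-n}$. Hence $\gamma$ extends to pairs and to negative degrees.

\subsection{The coefficients}\label{coeffsec}

\begin{prop}\label{coefficients}
Let $H$ be a compact subgroup of $G$, and $Y$ a compact Hausdorff $H$-space. Then
$\gamma:\KK_G(G\times_HY)\rightarrow KF_G(G\times_HY)$ is an isomorphism.
\end{prop}

Applying this to $Y$ and to $S^n\times Y$, with trivial action, gives:

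\begin{cor}\label{coeffcor}
If $H$ is compact and $Y$ is a finite CW-complex, then $\gamma$ is bijective on $(G/H)\times Y$ in every degree $-n\leq0$.
\end{cor}

\begin{proof}[Proof of Proposition \ref{coefficients}]
The invariant open subsets of $G\times_HY$ are the sets $G\times_HU$, with $U\subset Y$ open and $H$-invariant.
By Section \ref{bundles}, $G$-cocycles over $G\times_HY$ are thus equivalent to $H$-cocycles over $Y$, and likewise for homotopies.
So we may assume that $G=H$. We will construct an inverse of $\gamma$.

Let $\xi=(E,D)$ be a cocycle over $Y$. A \defterm{corrector} for $\xi$ is a finite-dimensional isometric representation $V$ of $H$,
together with an equivariant family of linear maps $s_y:V\rightarrow E_y^-$, such that:
\begin{enumerate}[(a)]
\item for all large enough $\mu$, the restriction of $s$ to $U_\mu$ is a continuous map $U_\mu\times V\rightarrow E^\mu$;
\item the map $D_y+s_y:E_y^+\oplus V\rightarrow E_y^-$ is onto for every $y\in Y$.
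\end{enumerate}

\paragraph{Step 1: Correctors exist.}
Given $y\in Y$, choose $\lambda$ with $y\in U_\lambda$, and an invariant continuous function $\rho:Y\rightarrow\R$ with $\rho(y)\neq0$
whose support $C$ lies in $U_\lambda$. By (K2), there is an equivariant bundle map from some $C\times V$ onto the odd part of $E^\lambda|_C$.
Multiply it by $\rho$ and extend it by zero. The result satisfies (a) for $\mu>\lambda$.
It satisfies (b) wherever $\rho\neq0$, because $D$ is invertible on $(E^\lambda)^\bot$.
Since $Y$ is compact, a finite direct sum of such pairs $(V,s)$ is a corrector.

\paragraph{Step 2: The index.}
Given a corrector, set $N_y:=\Ker(D_y+s_y)\subset E_y^+\oplus V$. Over $U_\mu$, for large $\mu$, the map $D+s$ is the direct sum of
a surjective bundle map $(E^\mu)^+\oplus V\rightarrow(E^\mu)^-$ and of a fibrewise isomorphism between the orthogonal complements.
So $N$ is a subbundle of $(E^\mu)^+\oplus V$ there. These structures agree on overlaps, and $N$ is an $H$-vector bundle over $Y$. Set
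$$\ind\xi:=[N]-[V]\in\KK_H(Y).$$
If $(V',s')$ is another corrector, then $(V\oplus V',s+ts')$ is a corrector over $Y\times I$, whose kernel at $t=0$ is $N\oplus V'$.
By (K1), the correctors $(V,s)$ and $(V\oplus V',s+s')$ give the same index, and by symmetry so does $(V',s')$.
A corrector for a homotopy restricts to correctors for its two ends, so (K1) also shows that $\ind\xi$ only depends on the class of $\xi$.
We have obtained a homomorphism $\ind:KF_H(Y)\rightarrow\KK_H(Y)$.
For an even Hilbert bundle we can take $V=0$, hence $\ind\circ\gamma=\id$.

\paragraph{Step 3: A cocycle is homotopic to its index.}
Consider the family over $Y\times I$ with even part $E^+\oplus V$ and odd part $E^-\oplus V$, whose operator is given on the even part by
$$(e,v)\longmapsto\bigl(De+t\,s(v),\ (1-t)v\bigr),$$
and on the odd part by the adjoint of this map. For large $\mu$, this operator preserves $E^\mu\oplus V\oplus\Pi V$
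and equals $D$ on its orthogonal complement. So these bundles form an atlas.
At $t=0$, we get the sum of $\xi$ and of a cocycle with zero kernel.
At $t=1$, the kernel is $N\oplus\Pi V$, by (b). Lemma \ref{kernel}, applied at both ends, yields
$$[\xi]=[N]+[\Pi V]=\gamma[N]-\gamma[V]=\gamma(\ind\xi).$$
Hence $\gamma\circ\ind=\id$.
\end{proof}

\begin{lemme}\label{bottclass}
The class of the Bott cocycle is $b=\gamma\bigl([L]-[\A]\bigr)$.
\end{lemme}

\begin{proof}
Use the corrector $V=\A$, $s_z=\rho(z)\id$, where $\rho(z)=\max(0,1-|z|)$.
Over $|z|\geq1$, the kernel $N$ is $0\oplus\A$. Over $|z|\leq1$, it is trivialized by $u\mapsto(-\rho(z)u,zu)$. So $N\cong L$.
\end{proof}

\subsection{Products}\label{productsec}

For pointed complexes $Z$ and $W$, the space $W$ is a retract of $Z_+\wedge W$, with quotient $Z\wedge W$.
Applying \eqref{retract} to one factor at a time, we find that pull-back identifies the reduced classes on
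$Z_1\wedge\dots\wedge Z_r$ with the classes on $Z_1\times\dots\times Z_r$ that vanish on each of the subspaces $\{z_i=*\}$.
Hence \eqref{product0} restricts to natural products
$$\rK_G(Z)\otimes\rK_{G'}(Z')\longrightarrow\rK_{G\times G'}(Z\wedge Z'),$$
which are unital, associative and commutative because the tensor product of cocycles is.
Taking $Z=S^m\wedge(X/A)$ and $Z'=S^n\wedge(X'/A')$ gives the products of statement (i) in negative degrees.
The sign $(-1)^{mn}$ in the commutativity law is the degree of the transposition of $S^m\wedge S^n$.
Restricting to the diagonals of $G$ and $X$ makes $KF_G^*(X)$ a graded ring.

Connecting homomorphisms are induced by pointed maps, so products are compatible with them.
Moreover, a product in negative degrees is determined by its pull-back to a cartesian product with spheres, where it is a tensor product.
Hence $\gamma$ is multiplicative in negative degrees too. By Lemma \ref{bottclass}, it commutes with the Bott homomorphisms.

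\subsection{Bott periodicity and positive degrees}

\begin{prop}\label{periodicity}
For every proper $G$-CW-pair $(X,A)$ and every $n\leq0$, multiplication by $b$ is an isomorphism
$\beta:KF_G^{n}(X,A)\rightarrow KF_G^{n-d}(X,A)$.
\end{prop}

\begin{proof}
The map $\beta$ is a morphism of negative theories. On $G/H$, with $H$ compact, Proposition \ref{coefficients} and
Lemma \ref{bottclass} identify it with the isomorphism in (K3). We conclude by Lemma \ref{comparison}.
\end{proof}

For any $n\in\Z$, we now define $KF_G^n(X,A)$ as the direct limit of the groups $KF_G^{n-kd}(X,A)$, for large $k$, along the isomorphisms $\beta$.
As $d$ is even, $\beta$ commutes with connecting homomorphisms and is linear for products on both sides.
We thus get a good $\Z$-graded theory with products, and statements (i), (ii) and (iii) of Theorem \ref{main} are proved.

\subsection{A classifying space}

We write $[-,-]_G^\bullet$ for pointed equivariant homotopy classes.

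\begin{prop}\label{classifying}
There is a pointed $G$-space $P$ with a natural isomorphism $[X/A,\Omega^dP]_G^\bullet\cong KF_G^0(X,A)$ on proper $G$-CW-pairs.
\end{prop}

\begin{proof}
Call \emph{spheres} the spaces $S^n\wedge(G/H)_+$ with $n\geq1$ and $H$ compact.
Let $P_0$ be a wedge of spheres, with one copy of the sphere $\Sigma$ for each element of $\rK_G(\Sigma)$, and let
$u_0\in\rK_G(P_0)$ restrict to that element on each copy. Given $(P_k,u_k)$, form $P_{k+1}$ by attaching a cone along a cellular
representative of each homotopy class of maps $f$ from a sphere to $P_k$ such that $f^*u_k=0$.
By exactness, $u_k$ extends to a class $u_{k+1}$. Let $P:=\bigcup P_k$.
By (MV) applied to the telescope, some $u\in\rK_G(P)$ restricts to every $u_k$.

For every sphere $\Sigma$, the homomorphism $[\Sigma,P]_G^\bullet\rightarrow\rK_G(\Sigma)$, $f\mapsto f^*u$, is onto by the choice of $P_0$.
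Its kernel is trivial, since by compactness any $f$ lands in some $P_k$.
By Lemma \ref{comparison}, the same formula defines an isomorphism
$[S^d\wedge(X/A),P]_G^\bullet\rightarrow KF_G^{-d}(X,A)$ for all proper pairs, and we compose it with $\beta^{-1}$.
\end{proof}

Looping and periodicity take care of the other degrees, which proves statement (iv).

\section{Connection with other equivariant K-theories}\label{connection}

\subsection{Segal's theory}

When $G$ is compact, Proposition \ref{coefficients} already shows that $KF_G(X)$ is Segal's group for every compact Hausdorff $G$-space $X$.
Statement (v) is contained in the next result.

\begin{prop}
Assume that $\KK_G(-)$ is the degree $0$ part of a negative theory $t^*$ on finite proper $G$-CW-pairs.
Then $\gamma$ is bijective on all these pairs, in every degree $-n\leq 0$.
\end{prop}

\begin{proof}
In any negative theory, excision and the folding map give a natural isomorphism
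$t^0(X,A)\cong\Ker\bigl[t^0(X\cup_AX)\rightarrow t^0(X)\bigr]$, and there are suspension isomorphisms
$t^{n-1}(X,A)\cong t^n\bigl((X,A)\times(I,\partial I)\bigr)$.
We use them to extend $\gamma:t^0(X)\rightarrow KF_G(X)$ to pairs, and then to all degrees.
With $M:=X\times0\cup A\times I$, the connecting homomorphism of $(X,A)$ is the suspension isomorphism followed by
$$t^n(A\times I,A\times\partial I)\overset{\cong}{\longleftarrow}t^n(M,X\times0\cup A\times1)
\longrightarrow t^n(M,A\times1)\overset{\cong}{\longleftarrow}t^n(X,A).$$
All three arrows are induced by maps of pairs, so the extension is a morphism of negative theories.
By Corollary \ref{coeffcor} it is bijective on $t^0((G/H)\times S^k)\cong t^0(G/H)\oplus t^{-k}(G/H)$,
and by Lemma \ref{comparison} it is an isomorphism.
In particular, $\gamma:\KK_G(X)\rightarrow KF_G(X)$ is bijective for every finite proper $X$,
hence also on the kernels that define $\KK_G^{-n}(X,A)$.
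\end{proof}

\subsection{The theory of L\"uck and Oliver}

Here, all groups are discrete. We recall the definition of the theory $K'F_G^*(-)$ of \cite{LO2},
and then observe that its deloopings carry tautological cocycles.

\subsubsection{A reminder}

Let $\calV(k)$ be the topological groupoid whose objects, forming a discrete set, are the $k$-tuples of finite-dimensional subspaces of
$F^{\infty}$ whose sum is direct, and whose morphisms are the $k$-tuples of linear isomorphisms.
Let $\calE G$ be the groupoid with object set $G$ and exactly one morphism between any two objects. The $G$-spaces
$$A_G(k):=\bigl|\Func(\calE G,\calV(k))\bigr|$$
form a $\Gamma$-space in the sense of \cite{SegalCat}, whose structure maps add or forget the $k$ entries.
We call these entries \defterm{labels}. The $n$-fold delooping $B^nA_G$ is the space of labelled configurations
$[a;z_1,\dots,z_k]$ in $S^n=\R^n\cup\{\infty\}$. In other words, it is the target of a quotient map
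$$q:\coprod_kA_G(k)\times(S^n)^k\longrightarrow B^nA_G,$$
under which the order of the points is ignored, labels at equal points are added, and zero labels and labels at $\infty$ are forgotten.
In particular $B^0A_G=A_G(1)$. There are maps
\begin{align*}
\sigma&:S^m\wedge B^nA_G\rightarrow B^{m+n}A_G, & \bigl(w,[a;z_i]\bigr)&\mapsto[a;(w,z_i)],\\
\pi&:B^mA_G\wedge B^nA_{G'}\rightarrow B^{m+n}A_{G\times G'}, & \bigl([a;z_i],[a';z'_j]\bigr)&\mapsto[a\otimes a';(z_i,z'_j)],
\end{align*}
the second of which uses an isometry $F^\infty\otimes F^\infty\cong F^\infty$.
We take the following from \cite[\S\S 1--2]{LO2}, where $Z$ and $Z'$ denote pointed proper complexes.
\begin{enumerate}[(L1)]
\item The reduced group $\widetilde{K'F}_G(Z)$ is $[S^n\wedge Z,B^nA_G]_G^\bullet$ for any $n\geq1$.
Stabilization by $\sigma$ identifies these groups with each other.
\item The product of the classes of $f$ and $f'$ is the class of $\pi\circ(f\wedge f')$, viewed as a map defined on
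$S^{m+n}\wedge Z\wedge Z'$.\footnote{The sphere coordinates are taken in the same order in the source and in the target.
This is the sign convention for which $\gamma'$ is multiplicative; compare \cite[\S 4.5]{dSP}.}
\item Every $G$-vector bundle over a proper complex is the pull-back of the tautological bundle $V$ over $A_G(1)$ by some $G$-map.
Stabilizing this map defines a homomorphism $\gamma':\KK_G(-)\rightarrow K'F_G(-)$, which is bijective on $(G/H)\times S^n$ for $H$ finite.
Positive degrees are defined by periodicity, through multiplication by $\gamma'([L]-[\A])$.
\end{enumerate}
In \cite{LO2}, the product is formed with $m=n=1$, but larger values give the same result.
Indeed, stabilizing the factors instead of their product amounts to conjugating by a permutation of the coordinates of $S^{m+n}$.
A stabilized map commutes with the reflection in the first coordinate, so this permutation may be replaced by an element
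of the connected group $SO(m+n)$.

\subsubsection{The comparison}

\begin{prop}\label{LO}
There is an isomorphism $\Phi:K'F_G^*(-)\rightarrow KF_G^*(-)$ of cohomology theories on proper $G$-CW-pairs
which respects products and Bott homomorphisms, and satisfies $\Phi\circ\gamma'=\gamma$.
\end{prop}

\begin{proof}
\textbf{Step 1: Inner products.}
We first check that $\calV(k)$ may be replaced by its subgroupoid of orthogonal tuples and isometries.
Let $H\subset G$ be finite. Then $A_G(k)^H=|\Func(\calE G/H,\calV(k))|$.
Viewing groups as groupoids with one object, $\calE G/H$ is equivalent to $H$, and $\calV(k)$ to $\bigl(\coprod_r\GL_r(F)\bigr)^k$.
By character theory, the conjugacy classes in $\Hom(H,\GL_r(F))$ are open. Hence
$$A_G(k)^H\simeq\Bigl(\coprod_\rho B\Aut(\rho)\Bigr)^k,$$
where $\rho$ ranges over the isomorphism classes of representations of $H$.
The subgroupoid gives the same formula with isometric automorphisms, so by polar decomposition the inclusion is a weak equivalence on $H$-fixed points.
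This passes to $B^nA_G$ by \cite[Appendix A]{SegalCat}. Indeed, $B^nA_G$ is the realization of a simplicial space $k\mapsto A_G(k^n)$
whose degeneracies insert zero labels, and are thus inclusions of open and closed subspaces.
So the replacement does not affect maps out of proper complexes, up to homotopy, and we make it from now on.

The tautological bundle $V$ is obtained by replacing $\calV(1)$, in the definition of $A_G(1)$, with the groupoid of pairs formed by
a subspace and a vector in it. It is now a $G$-Hilbert bundle.
To see that it is locally trivial, evaluate functors at $1\in G$ and choose an orthonormal basis of each subspace.
Since realization preserves pull-backs, this exhibits $V$ as a pull-back of the universal bundles over the bar constructions
of the orthogonal or unitary groups, and these are locally trivial \cite[\S 8]{May}.
Over $A_G(k)$, the labels give $G$-Hilbert bundles $V_1,\dots,V_k$. The map $A_G(k)\rightarrow A_G(1)$ that adds the labels
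indexed by a set $T$ pulls $V$ back to the orthogonal sum $\bigoplus_{i\in T}V_i$.

\medskip\noindent\textbf{Step 2: Tautological cocycles.}
For $n=d$ (resp.\ $n=2d$), write $(\mathbb{S}_n,c(z))$ for the fibre of $b$ (resp.\ of $b\otimes b$) at $z\in\R^n$, so that $c(z)^2=|z|^2$.
Let $u_n$ be the family over $B^nA_G$ whose fibre at $[a;z_1,\dots,z_k]$ is
$$\bigoplus_{z_i\neq\infty}\bigl((V_i)_a\otimes\mathbb{S}_n,\ 1\otimes c(z_i)\bigr).$$
This is compatible with the identifications made by $q$.
The set $U_\lambda$ consists of the configurations with no nonzero label on the sphere $|z|^2=\lambda$.
Adding the labels inside that sphere defines a $G$-map $p_\lambda:U_\lambda\rightarrow A_G(1)$,
and we give $E^\lambda$ the topology of $p_\lambda^*V\otimes\mathbb{S}_n$.

We must check that $U_\lambda$ is open, that $p_\lambda$ is continuous, and that the operator and the inclusions $E^\lambda\subset E^\mu$
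are continuous sections of the relevant bundles of linear maps. All this can be tested after pulling back along the quotient map $q$.
There it is clear: $q^{-1}(U_\lambda)$ is open because the ranks of the $V_i$ are locally constant, and on it the set
$\{i: V_i\neq0,\ |z_i|^2<\lambda\}$ is locally constant. So $u_n$ is a cocycle, with zero fibre at the base point.

Distributivity of $\otimes$ over $\oplus$ gives isomorphisms over the cartesian products on which $\sigma$ and $\pi$ are defined,
whose continuity is tested in the same way:
\begin{equation}\label{three}
\sigma^*u_d\cong b\otimes V,\qquad\sigma^*u_{2d}\cong b\otimes u_d,\qquad\pi^*u_{2d}\cong u_d\otimes u_d.
\end{equation}

\medskip\noindent\textbf{Step 3: The isomorphism.}
Let $Z=S^n\wedge(X/A)$ for a proper pair $(X,A)$, and let $f:S^d\wedge Z\rightarrow B^dA_G$ be a pointed $G$-map.
By Proposition \ref{periodicity}, there is a unique $\Phi[f]\in\rK_G(Z)$ such that
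$$f^*u_d=b\cdot\Phi[f].$$
The map $\Phi$ is additive and natural in $Z$, so it is a morphism of negative theories.
The first isomorphism in \eqref{three} says that $\Phi\circ\gamma'=\gamma$.
The second says that $g^*u_{2d}=b\cdot b\cdot\Phi[g]$ for any representative $g:S^{2d}\wedge Z\rightarrow B^{2d}A_G$.
Applying this to $g=\pi\circ(f\wedge f')$ and using the third isomorphism, we get
$$b\cdot b\cdot\Phi\bigl([f]\cdot[f']\bigr)=b\cdot b\cdot\Phi[f]\cdot\Phi[f'].$$
So $\Phi$ respects products, and therefore Bott homomorphisms.
On $(G/H)\times S^n$, both $\gamma$ and $\gamma'$ are bijective, hence so is $\Phi$.
By Lemma \ref{comparison}, $\Phi$ is an isomorphism in degrees $\leq0$, and it extends to positive degrees by periodicity.
\end{proof}

This proves statement (vi), and completes the proof of Theorem \ref{main}.

\begin{Rem}
The particular $\Gamma$-$G$-spaces through which Theorem \ref{main} is obtained in \cite{dSP} play no part in our proof,
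and we have not reproved their properties. However, Steps 2 and 3 above do not use that $G$ is discrete.
If one grants those properties, the two steps apply to the isometric $\Gamma$-$G$-space of \cite{dSP}.
They then identify the theory of that paper with ours for every second-countable Lie group.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AtiyahK} M.~F. Atiyah, \emph{K-theory}, Benjamin, New York, 1967.

\bibitem{AtiyahBott} M.~F. Atiyah, Bott periodicity and the index of elliptic operators,
\emph{Quart. J. Math. Oxford} \textbf{19} (1968), 113--140.

\bibitem{ABS} M.~F. Atiyah, R.~Bott, A.~Shapiro, Clifford modules, \emph{Topology} \textbf{3}, suppl.~1 (1964), 3--38.

\bibitem{Brown} E.~H. Brown, Cohomology theories, \emph{Ann. of Math.} \textbf{75} (1962), 467--484.

\bibitem{DHLPS} D.~Degrijse, M.~Hausmann, W.~L\"uck, I.~Patchkoria, S.~Schwede, Proper equivariant stable homotopy theory,
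\emph{Mem. Amer. Math. Soc.} \textbf{288} (2023); arXiv:1908.00779.

\bibitem{EM} H.~Emerson, R.~Meyer, Equivariant representable K-theory, \emph{J. Topol.} \textbf{2} (2009), 123--156; arXiv:0710.1410.

\bibitem{Furuta} M.~Furuta, \emph{Index theorem II} (in Japanese), Iwanami Shoten, Tokyo, 2002.

\bibitem{Gomi} K.~Gomi, Twisted K-theory and finite-dimensional approximation,
\emph{Comm. Math. Phys.} \textbf{294} (2010), 863--889; arXiv:0803.2327.

\bibitem{HST} H.~Hohnhold, S.~Stolz, P.~Teichner, From minimal geodesics to supersymmetric field theories,
in \emph{A celebration of the mathematical legacy of Raoul Bott}, CRM Proc. Lecture Notes \textbf{50} (2010), 207--274.

\bibitem{Janich} K.~J\"anich, Vektorraumb\"undel und der Raum der Fredholm-Operatoren, \emph{Math. Ann.} \textbf{161} (1965), 129--142.

\bibitem{Joachim} M.~Joachim, Higher coherences for equivariant K-theory, in \emph{Structured ring spectra},
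London Math. Soc. Lecture Note Ser. \textbf{315} (2004), 87--114.

\bibitem{LO1} W.~L\"uck, B.~Oliver, The completion theorem in K-theory for proper actions of a discrete group,
\emph{Topology} \textbf{40} (2001), 585--616.

\bibitem{LO2} W.~L\"uck, B.~Oliver, Chern characters for the equivariant K-theory of proper $G$-CW-complexes,
in \emph{Cohomological methods in homotopy theory}, Progr. Math. \textbf{196} (2001), 217--247.

\bibitem{May} J.~P. May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. \textbf{155}, 1975.

\bibitem{Phillips} N.~C. Phillips, \emph{Equivariant K-theory for proper actions}, Pitman Res. Notes Math. \textbf{178}, Longman, 1989.

\bibitem{Schwede} S.~Schwede, \emph{Global homotopy theory}, Cambridge University Press, 2018.

\bibitem{SegalK} G.~Segal, Equivariant K-theory, \emph{Publ. Math. IH\'ES} \textbf{34} (1968), 129--151.

\bibitem{SegalFred} G.~Segal, Fredholm complexes, \emph{Quart. J. Math. Oxford} \textbf{21} (1970), 385--402.

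\bibitem{SegalCat} G.~Segal, Categories and cohomology theories, \emph{Topology} \textbf{13} (1974), 293--312.

\bibitem{SegalHom} G.~Segal, K-homology theory and algebraic K-theory, in \emph{K-theory and operator algebras},
Lecture Notes in Math. \textbf{575} (1977), 113--127.

\bibitem{dSP} C.~de Seguins Pazzis, Equivariant K-theory for proper actions of non-compact Lie groups, arXiv:1011.0053 (2010).

\end{thebibliography}

\end{document}
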